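# Two-sided prediction bounds for higher order total variation regularized least squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mean squared error of trend filtering for every order $k$, every signal and every tuning parameter, up to constants that depend only on $k$. We also prove a sharp oracle inequality whose estimation error is of the exact worst-case order for every pattern of knots and signs. For splines with $s$ well separated knots, the rate is $(s+1)/n$ when $k\ge3$, with no logarithmic factor. When $k\le2$, one logarithmic factor is necessary and sufficient. The upper bounds use an interpolating vector that depends on the noise. The lower bounds use discrete B-splines and the maximal inequality.

## 1 Introduction

Trend filtering (Steidl et al., 2006; Kim et al., 2009; Tibshirani, 2014) fits a discrete spline whose knots are selected by an $\ell_1$-penalty. Ortelli and van de Geer (2021a) proved an oracle inequality for it when the order $k$ is at most four. We extend their inequality to all orders and all tuning parameters, and we reduce its estimation error to the smallest possible order. We then find the order of the risk at each individual signal.

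Let $Y=f^0+\epsilon$ with $f^0\in\mathbb R^n$ and $\epsilon\sim\mathcal N_n(0,I)$. Fix $1\le k<n$, and write $[a:b]$ for the set of integers from $a$ to $b$. The matrix $D=\Delta(k)$ is given by
$$(Df)_j=\sum_{l=0}^k(-1)^l\binom kl f_{j-l},\qquad j\in\mathcal D:=[k+1:n].$$
The *knots* of $f$ are the indices $j$ with $(Df)_j\ne0$. With $\|\cdot\|_n^2=\|\cdot\|_2^2/n$ and $\lambda>0$, the estimator is
$$\hat f:=\arg\min_{f\in\mathbb R^n}\big\{\|Y-f\|_n^2+2\lambda\|Df\|_1\big\}.\tag{1}$$

Throughout, $c$ and $C$ are positive constants that depend only on $k$ and may change from line to line. Unless stated otherwise, $\asymp$ means equality up to such constants.

### 1.1 Related work

Minimax rates over classes with bounded $\|Df^0\|_1$ go back to Mammen and van de Geer (1997) and Tibshirani (2014). For signals with $s$ knots at distances of order $n/(s+1)$, the following is known.

- Guntuboyina et al. (2020) obtain the rate $(s+1)\log(en/(s+1))/n$ for the *constrained* estimator of any order, tuned at the true value of $\|Df^0\|_1$. For the penalized estimator (1) they obtain this rate when $k=1$, and an additional term $(s+1)^{2k}/n$ when $k\ge2$. They also show that the logarithm cannot be removed in general.
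- Ortelli and van de Geer (2021a) obtain $(s+1)\log(n/(s+1))\log n/n$ for (1) when $k\le4$. The same restriction appears in their work on tensors (2021b), and Chatterjee (2024) records it as the state of the art.
- For $k=1$, van de Geer (2020) removes the second logarithm within the interpolating vector approach.

Fan and Guan (2018) show that the rate can deteriorate without a spacing condition. Shen et al. (2020) give the minimax rates for splines without such a condition. Chatterjee (2024) has pointwise upper bounds for $k=1$, and for a different estimator at higher orders. Chaudhuri and Chatterjee (2022) analyse cross-validation up to logarithmic factors.

We use several existing ideas. Interpolating vectors are due to Ortelli and van de Geer (2021a), who were inspired by the dual certificates of Candès and Fernandez-Granda (2014). Projecting out part of the noise comes from Dalalyan et al. (2017). Oymak and Hassibi (2016) identified the worst-case risk with the mean squared distance from the noise to the scaled subdifferential, and Guntuboyina et al. (2020) applied this to trend filtering. Theorem 1.1 below evaluates that distance. Lower bounds on the bias of the Lasso through compatibility constants are in van de Geer (2018) and Bellec (2018). The function $h_f$ below is an ideal local bandwidth in the spirit of Lepski et al. (1997).

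### 1.2 Organization of the paper

Subsection 1.3 states the results. Section 2 gives an inequality for a general analysis matrix. Section 3 constructs the interpolating vector and proves the upper bounds. Section 4 proves the lower bounds, and Section 5 concludes. The technical lemmas and the corollaries are proved in the appendices.

### 1.3 Main results for trend filtering

Put
$$\mu:=n\lambda,\qquad L:=\max\{1,\mu^{2/(2k-1)}\},\qquad m:=\lceil k/2\rceil,$$
and let $1/\infty=0$.

Call a set of integers *thin* if it does not contain $m$ pairwise non-adjacent points, that is, $m$ points at mutual distances at least $2$. For $k\le2$ only the empty set is thin. For $k\in\{3,4\}$ a nonempty thin set is a single point or two adjacent points.

Let $S=\{t_1<\dots<t_s\}\subseteq\mathcal D$ and $q_S\in\{-1,1\}^S$. Set $t_0=k$, $t_{s+1}=n+1$, $q_{t_0}=q_{t_{s+1}}=0$ and $n_i=t_i-t_{i-1}$. Define
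$$S^\pm:=\{i\in[1:s+1]:q_{t_i}\neq q_{t_{i-1}}\},\qquad \gamma(q_S):=\sum_{i\in S^\pm}n_i^{-(2k-1)}.$$
Let $\rho_S(x)$ be the smallest integer $r\ge1$ for which $S\cap[x-r:x+r]$ is not thin, or $\infty$ if there is none. Finally, let
$$\mathcal R(q_S):=1+\frac nL+\sum_{x=1}^n\frac1{\rho_S(x)}+\mu^2\gamma(q_S).$$

**Theorem 1.1 (Adaptive rates for all $k$).** *Let $k$, $\lambda$, $S$ and $q_S$ be arbitrary.*

*(a) Let $f\in\mathbb R^n$ satisfy $q_j(Df)_j\ge0$ for all $j\in S$. For every $v>0$, with probability at least $1-e^{-v}$,*
$$\|\hat f-f^0\|_n^2\le\|f-f^0\|_n^2+4\lambda\|(Df)_{-S}\|_1+\bigg(\sqrt{\frac{C\,\mathcal R(q_S)}n}+\sqrt{\frac{2v}n}\bigg)^2,$$
*where $-S$ stands for $\mathcal D\setminus S$. The bound with $v=0$ holds for $\mathbb E\|\hat f-f^0\|_n^2$.*

*(b) If $f^0$ has knot set $S$ and $q_j(Df^0)_j>4^k(\mu+\sqrt n)$ for all $j\in S$, then*
$$\mathbb E\|\hat f-f^0\|_n^2\ge c\,\mathcal R(q_S)/n.$$

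So the worst-case risk over signals with knots $S$ and signs $q_S$ is of exact order $\mathcal R(q_S)/n$.

The second theorem removes the worst case. Let $\mathcal P$ be the set of vectors in $\mathbb R^n$ whose knot set is thin. For $f\in\mathbb R^n$, let $h_f(x)$ be the smallest integer $r\ge1$ such that
$$\inf_{p\in\mathcal P}\ \sum_{i\in[1:n],\ |i-x|\le r}|f_i-p_i|>\sqrt r,$$
or $\infty$ if there is none. Let $\bar f$ be the noiseless fit, that is, the solution of (1) with $f^0$ in place of $Y$.

**Theorem 1.2 (The risk at every signal).** *For all $k$, all $\lambda>0$ and all $f^0\in\mathbb R^n$,*
$$\mathbb E\|\hat f-f^0\|_n^2\ \asymp\ \|\bar f-f^0\|_n^2+\frac1n\bigg(1+\frac nL+\sum_{x=1}^n\frac1{h_{f^0}(x)}\bigg).$$
*Moreover, writing $\gamma_f$ for $\gamma$ evaluated at the knots and signs of $f$,*
$$\|\bar f-f^0\|_2^2\asymp\min_{f\in\mathbb R^n}\big\{\|f-f^0\|_2^2+\mu^2\gamma_f\big\}.\tag{2}$$

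The noiseless error is the cost of oversmoothing, and $n/L$ is the cost of undersmoothing. The sum over $x$ does not depend on $\lambda$, so no tuning avoids it.

**Corollary 1.3 (Separated knots).** *Fix $\alpha\in(0,1]$, and let the constants here also depend on $\alpha$. Suppose $n_i\ge\alpha n/(s+1)$ for all $i\in[1:s+1]$, and take $\lambda=n^{-1}(n/(s+1))^{k-1/2}$. Then*
$$\mathcal R(q_S)\le C\begin{cases}s+1,&k\ge3,\\ (s+1)\log\dfrac{en}{s+1},&k\le2.\end{cases}$$
*For $k\le2$ and $s\ge1$, the reverse inequality holds, with a constant $c$, for every $\lambda$. If the spacing condition is imposed only for $i\in S^\pm$, the logarithmic upper bound holds for every $k$.*

The rate $(s+1)/n$ is that of least squares with known knots. The dichotomy between $k\le2$ and $k\ge3$ also holds for a fixed regression function.

**Corollary 1.4 (A fixed spline).** *Let $f^0_i=F(i/n)$, where $F(y)$ is a polynomial of degree less than $k$ plus $\sum_{l=1}^s a_l(y-\zeta_l)^{k-1}1\{y\ge\zeta_l\}$. Here $s\ge1$, $a_l\neq0$ and $0<\zeta_1<\dots<\zeta_s<1$. As $n\to\infty$, with constants depending on $F$ and $k$,*
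$$\inf_{\lambda>0}\mathbb E\|\hat f-f^0\|_n^2\asymp\begin{cases}1/n,&k\ge3,\\ (\log n)/n,&k\le2.\end{cases}$$

The best $\lambda$ need not be known. Draw $Z\sim\mathcal N_n(0,I)$ independently of $Y$ and put $Y^\pm=(Y\pm Z)/\sqrt2$; this is a standard way of splitting a Gaussian sample (see Nemirovski, 2000). For $j\in[0:\lceil\log_2 2n\rceil]$, let $\hat f^j$ solve (1) with data $Y^+$ and with $\mu$ equal to $\mu_j:=(n2^{-j})^{k-1/2}$. Let $\hat\jmath$ minimize $\|Y^--\hat f^j\|_2^2+j$.

**Corollary 1.5 (Data-driven tuning).** *For every $f^0\in\mathbb R^n$,*
$$\mathbb E\|\sqrt2\hat f^{\hat\jmath}-f^0\|_n^2\le C\inf_{\lambda>0}\mathbb E\|\hat f-f^0\|_n^2.$$

**Remark 1.1.** The main theorem of Ortelli and van de Geer (2021a) assumes $k\le4$, $n_i\ge k(k+2)$ for $i\in S^\pm$, and a lower bound on $\lambda$ that implies $L\ge c\max_in_i$. In that range,
$$\mathcal R(q_S)\le C\sum_{i=1}^{s+1}\log(en_i)+\mu^2\gamma(q_S).$$
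Hence Theorem 1.1(a) contains their result up to constants.

**Remark 1.2.** Minimizing over $\lambda$ gives
$$\inf_{\lambda>0}\mathcal R(q_S)\asymp1+\sum_{x=1}^n\frac1{\rho_S(x)}+n^{1-\frac1{2k}}\gamma(q_S)^{\frac1{2k}}.$$
The last term is the exact price of short intervals between knots of opposite signs, or between a knot and the boundary. It matches the corresponding term in the upper bound of Guntuboyina et al. (2020) for the constrained estimator.

## 2 A bound for the general analysis estimator

Nothing in this section uses the form of $D$. Let $\mathcal Q:=[-1,1]^{\mathcal D}$, and let a prime denote transposition. The optimality conditions provide $\hat q,\bar q\in\mathcal Q$ with
$$Y-\hat f=\mu D'\hat q,\quad \hat q'D\hat f=\|D\hat f\|_1,\qquad f^0-\bar f=\mu D'\bar q,\quad\bar q'D\bar f=\|D\bar f\|_1.\tag{3}$$

**Lemma 2.1 (Basic inequality).** *For all $Y,f,f^*\in\mathbb R^n$ and $q\in\mathcal Q$,*
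$$\|\hat f-f^*\|_2^2\le\|f-f^*\|_2^2+\|Y-f^*-\mu D'q\|_2^2+2\mu\big(\|Df\|_1-q'Df\big).$$

*Proof.* Put $w=Y-f^*-\mu D'q$. By (3),
$$(\hat f-f^*)'(\hat f-f)=w'(\hat f-f)+\mu(q-\hat q)'D(\hat f-f)\le w'(\hat f-f)+\mu(\|Df\|_1-q'Df).$$
Twice the left side equals $\|\hat f-f^*\|_2^2+\|\hat f-f\|_2^2-\|f-f^*\|_2^2$. Now use $2w'(\hat f-f)\le\|w\|_2^2+\|\hat f-f\|_2^2$. ∎

The lemma is deterministic, so $q$ may depend on the noise. Let $\mathcal Q(q_S)$ be the set of *interpolating vectors*, meaning the $q\in\mathcal Q$ that equal $q_S$ on $S$. Put
$$\delta(\epsilon):=\min_{q\in\mathcal Q(q_S)}\|\epsilon-\mu D'q\|_2.$$
For $f$ as in Theorem 1.1(a), Lemma 2.1 with $f^*=f^0$ gives
$$\|\hat f-f^0\|_2^2\le\|f-f^0\|_2^2+4\mu\|(Df)_{-S}\|_1+\delta(\epsilon)^2.\tag{4}$$
Taking $f=f^*=\bar f$ instead gives, for every $q\in\mathcal Q$,
$$\|\hat f-\bar f\|_2^2\le\|\epsilon-\mu D'(q-\bar q)\|_2^2+2\mu(\bar q-q)'D\bar f.\tag{5}$$

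## 3 Upper bounds when $D=\Delta(k)$

Here is the idea. We cut $[1:n]$ into blocks, each containing a thin set of knots. On a block, $D'W$ reproduces the noise up to a bounded expected squared error, for a suitable random vector $W$. A thin set is contained in the zero set of a polynomial of degree less than $k$ that is nonnegative on the integers. This polynomial can be made to dominate $|W|$, and we use it to make room for $W$ inside $\mathcal Q$. For $k\ge3$ an isolated knot is thin, so the blocks need not shrink near it. This is why the logarithm disappears.

### 3.1 Some notation and divided differences

All vectors are extended by zero to $\mathbb Z$. With $(\partial u)_i:=u_{i+1}-u_i$, we have $D'q=(-1)^k\partial^kq$ on $\mathbb Z$ for every $q\in\mathbb R^{\mathcal D}$. For an interval $J$ and a point $x$, define
$$\langle u\rangle_J:=\max_{\text{intervals }J'\subseteq J}\Big|\sum_{i\in J'}u_i\Big|,\qquad \mathsf Mu(x):=\sup_{r\ge0}\frac1{2r+1}\sum_{|i-x|\le r}|u_i|.$$
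The Hardy–Littlewood inequality on $\mathbb Z$ states that $\|\mathsf Mu\|_2\le C\|u\|_2$. Divided differences are written
$$u[y_0,\dots,y_d]=\sum_l \frac{u_{y_l}}{\prod_{l'\ne l}(y_l-y_{l'})}.$$
The *oscillation* of $u$ on a set is its maximum minus its minimum there.

The next lemma is classical (see de Boor, 2005); the vector $\pi$ in it is a discrete B-spline. Lemmas 3.1–3.4 are proved in Appendix A.

**Lemma 3.1.** *For integers $y_0<\dots<y_d$ there is a probability vector $\pi$ on $[y_0:y_d-d]$ such that $d!\,u[y_0,\dots,y_d]=\pi'\partial^du$ for all sequences $u$. If $d\ge1$, then for all sequences $w$,*
$$|\pi'w|\le\frac d{y_d-y_0}\langle w\rangle_{[y_0:y_d]}.$$

**Lemma 3.2.** *There are an integer $K_1\ge1$ and a constant $c_1>0$, depending only on $k$, with the following property. If $q\in\mathcal Q$ has oscillation greater than $1/2$ on $[x-r:x+r]$, where $r\ge1$, then*
$$\langle D'q\rangle_{[x-K_1r:x+K_1r]}\ge c_1r^{1-k}.$$

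Let $\tau_q(x)$ be the smallest integer $r\ge1$ for which this oscillation exceeds $1/2$, or $\infty$ if there is none. By Lemma 3.2, $\mathsf M(D'q)(x)\ge c\,\tau_q(x)^{-k}$. Therefore
$$\sum_{x\in\mathbb Z}\tau_q(x)^{-2k}\le C\|D'q\|_2^2.\tag{6}$$

**Lemma 3.3 (The noiseless case).** *We have $\min_{q\in\mathcal Q(q_S)}\|D'q\|_2^2\asymp\gamma(q_S)$.*

### 3.2 The noise on one block

**Lemma 3.4.** *Let $J\subseteq[1:n]$ be an interval with at most $b$ points. Let $T$ be a set of $d\le k-1$ integers, and put $P(y)=\prod_{z\in T}(y-z)$. There is a random vector $W$ supported in $J\cap\mathcal D$, with $D'W$ supported in $J$, such that*
$$|W_j|\le b^{k-1/2-d}|P(j)|\ \text{ for all }j,\qquad\mathbb E\|\epsilon1_J-D'W\|_2^2\le C.$$

The envelope holds surely. We will therefore need no union bound over the blocks.

### 3.3 The blocks

Fix $q^0\in\mathcal Q$, a function $h:[1:n]\to[1,\infty]$ and $\eta\in(0,1)$. Put
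$$H:=\min\{h,\tau_{q^0},\eta L\}.$$
Consider the dyadic intervals $B=[x_0+1:x_0+b]$ that meet $[1:n]$, where $b=|B|\in\{1,2,4,\dots\}$ and $x_0\in\{0,b,2b,\dots\}$. Call $B$ *good* if $b=1$, or if $H(x_B)>3b$ for some $x_B\in B\cap[1:n]$.

The *blocks* are the maximal good intervals. They are disjoint and cover $[1:n]$. Let $N$ be their number. A block is *long* if $b>k$.

For a long block put $B^*:=[x_0-2b+1:x_0+3b]$. Then
$$B^*\subseteq[x_B-3b:x_B+3b],\qquad 3b<\min\{h(x_B),\eta L\},\tag{7}$$
and $q^0$ has oscillation at most $1/2$ on $B^*$.

Let $\sigma_B=1$ if $q^0>1/2$ somewhere on $B^*$, let $\sigma_B=-1$ if $q^0<-1/2$ somewhere on $B^*$, and let $\sigma_B=0$ otherwise. If $\sigma_B\ne0$, then $\sigma_Bq^0>0$ throughout $B^*$, and in particular $B^*\subseteq\mathcal D$.

**Lemma 3.5.** *We have*
$$N\le C\bigg(1+\frac n{\eta L}+\sum_{x=1}^n\frac1{h(x)}+\eta\mu^2\|D'q^0\|_2^2\bigg),\tag{8}$$
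*and for every sequence $u$,*
$$\sum_{B\text{ long}}b^{-1/2}\sum_{i\in B^*}|u_i|\le C\sqrt N\|u\|_2.\tag{9}$$

*Proof.* The dyadic parent of a block is not good, so $H\le6b$ on $B\cap[1:n]$. All blocks except possibly one lie inside $[1:n]$. Hence $N\le1+6\sum_{x=1}^n1/H(x)$. Next,
$$\frac1H\le\frac1h+\frac1{\eta L}+\frac{1\{\tau_{q^0}\le\eta L\}}{\tau_{q^0}}.$$
The last term vanishes unless $L>1$. In that case it is at most $(\eta L)^{2k-1}\tau_{q^0}^{-2k}\le\eta\mu^2\tau_{q^0}^{-2k}$. So (6) gives (8).

For each $x\in B$ we have $\sum_{B^*}|u_i|\le7b\,\mathsf Mu(x)$. The left side of (9) is thus at most
$$7\sum_Bb^{-1/2}\sum_{x\in B}\mathsf Mu(x)\le7\sqrt N\|\mathsf Mu\|_2,$$
by the Cauchy–Schwarz inequality and the disjointness of the blocks. ∎

### 3.4 Construction of an interpolating vector

**Proposition 3.6.** *There is $\eta_0\in(0,1)$, depending only on $k$, such that the following holds for $\eta\le\eta_0$. Let a thin set $S_B$ be given for each long block $B$. Then there are non-random sequences $\omega_B\ge0$ and a random $q\in\mathcal Q$ such that:*

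*(i) $\omega_B=0$ on $S_B$, both $\omega_B$ and $\partial^k\omega_B$ vanish outside $B^*$, and $\|\partial^k\omega_B\|_\infty\le Cb^{-1/2}$;*

*(ii) $\mu|q-q^0|\le2\sum_{B\text{ long}}\omega_B$ coordinatewise;*

*(iii) $\mathbb E\|\epsilon-\mu D'(q-q^0)\|_2^2\le CN$.*

*The constants do not depend on $\eta$.*

*Proof.* Let $B$ be long. Cover $S_B\cap B^*$ from left to right by pairs $\{z,z+1\}$, each time taking for $z$ the smallest point not yet covered. The chosen points $z$ are pairwise non-adjacent. So there are at most $m-1$ pairs, and they are disjoint.

Let $T_B$ be the union of these pairs. It has $d\le2m-2\le k-1$ points. The polynomial $P_B(y)=\prod_{z\in T_B}(y-z)$ is nonnegative on $\mathbb Z$, because each product $(y-z)(y-z-1)$ is.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ outside $(-1,2)$. Put
$$\omega_B(y):=b^{k-1/2-d}P_B(y)\,\chi\big((y-x_0)/b\big).$$
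This is $b^{k-1/2}$ times a function of $(y-x_0)/b$ whose derivatives of orders $0,\dots,k$ are bounded by $C$. Since $b>k$, (i) follows. We also get $\omega_B\le Cb^{k-1/2}$.

A point lies in $B^*$ for at most five blocks of each length. If there is a long block, then $L>1$, so $\mu=L^{k-1/2}$. Summing a geometric series over the lengths $b<\eta L$ gives
$$\omega:=\sum_{B\text{ long}}\omega_B\le C(\eta L)^{k-1/2}\le\mu/4$$
when $\eta_0$ is small enough.

Let $W_B$ be given by Lemma 3.4 for $J=B\cap[1:n]$ and $T=T_B$. Then $|W_B|\le\omega_B$. Define
$$q:=q^0+\frac1\mu\sum_{B\text{ long}}(W_B-\sigma_B\omega_B).$$
This vector is supported in $\mathcal D$ and satisfies (ii).

We check that $q\in\mathcal Q$. If $|q^0_j|\le1/2$, then (ii) gives $|q_j|\le1$. If $q^0_j>1/2$, then $\sigma_B=1$ for every long block with $j\in B^*$, so $-1/2\le q_j-q_j^0\le0$. The case $q_j^0<-1/2$ is symmetric.

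For (iii), set $W_B=0$ on the blocks that are not long, and write
$$\epsilon-\mu D'(q-q^0)=\sum_B(\epsilon1_B-D'W_B)+\sum_{B\text{ long}}\sigma_BD'\omega_B.$$
The terms of the first sum have disjoint supports, and each has expected squared norm at most $C$. By (i) and (9), the inner product of the second sum with any $u$ is at most $C\sqrt N\|u\|_2$. Its norm is therefore at most $C\sqrt N$. ∎

### 3.5 Proof of Theorem 1.1(a)

Let $q^0$ attain the minimum in Lemma 3.3. Take $h=\rho_S$, $\eta=\eta_0$ and $S_B=S\cap B^*$. By (7), each $S_B$ is thin.

Every $\omega_B$ vanishes on $S$, so (ii) shows that $q\in\mathcal Q(q_S)$. By (iii), (8) and Lemma 3.3,
$$\mathbb E\,\delta(\epsilon)^2\le CN+2\mu^2\|D'q^0\|_2^2\le C\,\mathcal R(q_S).$$
The function $\delta$ is the distance to a fixed set, so it is $1$-Lipschitz. By Gaussian concentration, $\delta(\epsilon)\le\mathbb E\,\delta(\epsilon)+\sqrt{2v}$ with probability at least $1-e^{-v}$. Insert these bounds in (4) and divide by $n$. ∎

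### 3.6 The distance to the noiseless fit

From now on write
$$\beta:=\|\bar f-f^0\|_2=\mu\|D'\bar q\|_2,\qquad V:=1+\frac nL+\sum_{x=1}^n\frac1{h_{f^0}(x)}.$$

**Proposition 3.7.** *We have $\mathbb E\|\hat f-\bar f\|_2^2\le CV+\beta^2/4$.*

*Proof.* Take $q^0=\bar q$, $h=h_{f^0}$ and $\eta\le\eta_0$. By (7), each long block has a vector $p_B\in\mathcal P$ with
$$\sum_{i\in B^*\cap[1:n]}|f_i^0-(p_B)_i|\le2\sqrt{3b}.$$
Let $S_B$ be the knot set of $p_B$, and let $q$ be given by Proposition 3.6.

If $B^*$ contains no knot of $\bar f$, then $\sum_j\omega_B(j)|(D\bar f)_j|=0$. Otherwise $\sigma_B\ne0$ and $B^*\subseteq\mathcal D$, and (3) shows that $|D\bar f|=\sigma_BD\bar f$ on $B^*$. Since $\omega_B$ vanishes at the knots of $p_B$,
$$\sum_j\omega_B(j)|(D\bar f)_j|=\sigma_B(D'\omega_B)'(\bar f-p_B)\le C\Big(1+b^{-1/2}\sum_{i\in B^*}|\bar f_i-f^0_i|\Big).$$
Summing over the long blocks and using (ii) and (9), we obtain
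$$\mu(\bar q-q)'D\bar f\le C(N+\sqrt N\beta).$$
By (8), $N\le C(V/\eta+\eta\beta^2)$. So (5) and (iii) give
$$\mathbb E\|\hat f-\bar f\|_2^2\le C(N+\sqrt N\beta)\le C\big(\eta^{-3/2}V+\eta^{1/2}\beta^2\big).$$
Now choose $\eta$ small, depending only on $k$. ∎

## 4 Lower bounds when $D=\Delta(k)$

Let $g:=\hat f-f^0$. By (3),
$$g=\epsilon-\mu D'\hat q.\tag{10}$$

### 4.1 The cost of undersmoothing

**Lemma 4.1.** *We have $\mathbb E\|g\|_2^2\ge c(1+n/L)$.*

*Proof.* By (10), $g$ and $\epsilon$ have the same projection on the null space of $D$. So $\mathbb E\|g\|_2^2\ge k$.

Let $r=\lceil L\rceil$. If $kr>n$, then $n/L\le2k$ and we are done. Otherwise $[1:n]$ contains at least $n/(2kr)$ disjoint intervals of the form $[y_0:y_0+kr-1]$.

For each such interval, take $\pi$ from Lemma 3.1 with the nodes $y_l=y_0+lr$, $l\in[0:k]$. It is supported in the interval, so $\|\pi\|_2\ge(kr)^{-1/2}$. Also
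$$|\mu\pi'D'\hat q|=\mu\,k!\,|\hat q[y_0,\dots,y_k]|\le2^k\mu r^{-k}\le2^kr^{-1/2}.$$
Thus $|\pi'g|/\|\pi\|_2\ge|\pi'\epsilon|/\|\pi\|_2-2^k\sqrt k$, and so $\mathbb E(\pi'g)^2/\|\pi\|_2^2\ge c$. The vectors $\pi$ are orthogonal, and Bessel's inequality finishes the proof. ∎

### 4.2 A local lower bound

**Lemma 4.2.** *There is $K>1$, depending only on $k$, such that for every $x\in[1:n]$ with $h_{f^0}(x)\le L/K$,*
$$\mathbb E\,(\mathsf Mg(x))^2\ge c/h_{f^0}(x).$$

*Proof.* Let $r=h_{f^0}(x)$ and $\kappa=20k+1$. Let $J_0\subset J_1\subseteq J$ be the intervals centred at $x$ with radii $2r$, $\kappa r$ and $K_1\kappa r$. Put
$$C_0=4\sqrt{3K_1\kappa}+K_1\kappa,\qquad A=2kC_0+1.$$
Define $a\in\mathbb R^n$ to be $Ar^{-1/2}$ on $J_0\cap[1:n]$, $-Ar^{-1/2}$ on $(J_1\setminus J_0)\cap[1:n]$, and zero elsewhere. Consider the event
$$\mathcal E:=\big\{\langle\epsilon-a\rangle_J\le4\sqrt{|J|}\big\}.$$
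By Kolmogorov's inequality, $\mathcal E$ has probability at least $3/4$ when $\epsilon$ has mean $a$. A change of measure and the Cauchy–Schwarz inequality give
$$\mathbb P(\mathcal E)\ge(3/4)^2e^{-\|a\|_2^2}\ge c.$$
It therefore suffices to show that $\mathsf Mg(x)>1/(3\sqrt r)$ on $\mathcal E$.

Suppose that $\mathcal E$ occurs and that $\mathsf Mg(x)\le1/(3\sqrt r)$. By (10), the vector $w:=\mu D'\hat q-a=(\epsilon-a)-g$ satisfies
$$\langle w\rangle_J\le C_0\sqrt r.\tag{11}$$

*Step 1: $\hat f$ has $m$ pairwise non-adjacent knots in $[x-r:x+r]$.* Suppose instead that its knots in this window form a thin set. Since $D$ is onto, there is $p\in\mathcal P$ with $Dp=(D\hat f)1_{[x-r:x+r]}$. After adding a polynomial of degree less than $k$, we may assume that $p=\hat f$ on the window. Then
$$\sum_{|i-x|\le r}|f_i^0-p_i|\le(2r+1)\mathsf Mg(x)\le\sqrt r.$$
This contradicts the definition of $r$. Call the $m$ knots $z_1<\dots<z_m$.

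*Step 2: these knots have the same sign.* By (11), $\langle\mu D'\hat q\rangle_J\le C\sqrt r$. Since $L\ge Kr>1$, we have $\mu\ge(Kr)^{k-1/2}$. So for $K$ large,
$$\langle D'\hat q\rangle_J<c_1(\kappa r)^{1-k}.$$
By Lemma 3.2, $\hat q$ has oscillation at most $1/2$ on $J_1$. It follows that $\hat q_{z_1}=\dots=\hat q_{z_m}=\sigma$ for some $\sigma\in\{-1,1\}$. It also follows that $\hat q$ has no zero on $J_1$, so $J_1\subseteq\mathcal D$.

*Step 3: two divided differences.* For $\nu\in\{2,\kappa\}$, take the $2m$ nodes
$$z_1<z_1+1<z_2<z_2+1<\dots<z_{m-1}+1<z_m<x+\nu r.$$
If $k$ is even, add the node $x-\nu r$. In both cases we have $k+1$ nodes $y_0<\dots<y_k$, with $y_k-y_0\ge(\nu-1)r$. Let $\pi_\nu$ be the corresponding vector from Lemma 3.1.

The weights of a divided difference alternate in sign, and the last one is positive. So they are negative exactly at $z_1,\dots,z_m$. The sequence $\sigma\hat q-1$ vanishes at these nodes and is nonpositive at the others. Hence $\sigma\hat q[y_0,\dots,y_k]\le0$, which says that
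$$\sigma(-1)^k\pi_\nu'(\mu D'\hat q)\le0\qquad\text{for both }\nu=2\text{ and }\nu=\kappa.\tag{12}$$

On the other hand, Lemma 3.1 and (11) give $|\pi_\nu'w|\le kC_0r^{-1/2}$. The vector $\pi_2$ is supported in $J_0$, so $\pi_2'a=Ar^{-1/2}$. The vector $\pi_\kappa$ is supported in $J_1$, and by Lemma 3.1 its mass on $J_0$ is at most
$$\frac{k(4r+1)}{(\kappa-1)r}\le\frac14.$$
So $\pi_\kappa'a\le-Ar^{-1/2}/2$. By the choice of $A$,
$$\pi_2'(\mu D'\hat q)>0>\pi_\kappa'(\mu D'\hat q).$$
This contradicts (12). ∎

### 4.3 Proof of Theorem 1.2

The points with $h_{f^0}(x)>L/K$ contribute at most $Kn/L$ to $V$. Sum Lemma 4.2 over the other points, and apply the Hardy–Littlewood inequality and Lemma 4.1. This gives
$$\mathbb E\|g\|_2^2\ge cV.$$
By Proposition 3.7 and the triangle inequality,
$$\big|(\mathbb E\|g\|_2^2)^{1/2}-\beta\big|\le C\sqrt V+\beta/2.$$
Together, these two bounds give $\mathbb E\|g\|_2^2\asymp\beta^2+V$.

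For (2), apply (4) with $\epsilon=0$ and with the knots and signs of $f$. By Lemma 3.3, $\beta^2\le\|f-f^0\|_2^2+C\mu^2\gamma_f$. Conversely, $\bar q$ interpolates the signs of $D\bar f$, so Lemma 3.3 gives $\mu^2\gamma_{\bar f}\le C\beta^2$. Thus $f=\bar f$ gives the reverse inequality. ∎

### 4.4 Proof of Theorem 1.1(b)

By (3), $\|D(f^0-\bar f)\|_\infty\le4^k\mu$. So $D\bar f$ has the signs $q_S$ on $S$, and $\bar q\in\mathcal Q(q_S)$. Lemma 3.3 then gives $\beta^2\ge c\mu^2\gamma(q_S)$.

Suppose $r=\rho_S(x)<\infty$, so that $r\le n$. For every $p\in\mathcal P$, some $j\in S\cap[x-r:x+r]$ is not a knot of $p$. Therefore
$$\sum_{|i-x|\le r+k}|f_i^0-p_i|\ge2^{-k}|(Df^0)_j|>2^k\sqrt n>\sqrt{r+k}.$$
It follows that $h_{f^0}(x)\le r+k\le(k+1)\rho_S(x)$. Now apply Theorem 1.2. ∎

## 5 Conclusion

The order of the prediction error of trend filtering is now determined for every order of the penalty, every signal and every tuning parameter. The logarithm in earlier bounds is a real cost near clusters of $\lceil k/2\rceil$ non-adjacent knots with large jumps. A single knot forms such a cluster only when $k\le2$.

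We have not optimized the dependence of the constants on $k$. The results are proved for Gaussian noise with known variance on an equally spaced design. Other designs, and analysis matrices in higher dimensions, are not covered.

## Appendix A: Proofs for Section 3

**Proof of Lemma 3.1.** We use induction on $y_d-y_0$. If the nodes are consecutive, $\pi$ is the unit mass at $y_0$. Otherwise pick an integer $y\in(y_0,y_d)$ that is not a node. The recursion for divided differences gives
$$u[y_0,\dots,y_d]=\frac{y-y_0}{y_d-y_0}u[y_0,\dots,y_{d-1},y]+\frac{y_d-y}{y_d-y_0}u[y_1,\dots,y_d,y].$$
This is a convex combination of two divided differences with smaller spans, which proves the first claim.

For the second claim, choose $u$ with $\partial^du=w$. Then
$$\pi'w=\frac d{y_d-y_0}\Big((d-1)!\,u[y_1,\dots,y_d]-(d-1)!\,u[y_0,\dots,y_{d-1}]\Big).$$
By the first claim, both terms in the bracket are averages of $\partial^{d-1}u$ over $[y_0:y_d]$. Any two values of $\partial^{d-1}u$ on this interval differ by at most $\langle w\rangle_{[y_0:y_d]}$. ∎

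**Proof of Lemma 3.2.** Let $R=K_0r$ with an integer $K_0\ge2$. Let $p$ be the polynomial of degree less than $k$ that agrees with $q$ at $z_l=x+lR$, $l\in[1:k]$.

By Lagrange's formula, the derivative of $p$ is at most $C/R$ in absolute value on $[x-R,x+R]$. Fix $K_0$ so large that $p$ has oscillation at most $1/4$ on $[x-r,x+r]$. Then $|q_y-p(y)|>1/8$ for some $y\in[x-r:x+r]$.

By Newton's formula and Lemma 3.1,
$$|q_y-p(y)|=|q[y,z_1,\dots,z_k]|\prod_{l=1}^k(z_l-y)\le((k+1)R)^{k-1}\langle\partial^kq\rangle_{[y:z_k]}.$$
The claim follows with $K_1=kK_0$. ∎

**Proof of Lemma 3.3.** Let $q\in\mathcal Q(q_S)$ and $i\in S^\pm$. Then $\tau_q(x)\le n_i$ at each of the $n_i$ points $x\in[t_{i-1}+1:t_i]$. So (6) gives $\gamma(q_S)\le C\|D'q\|_2^2$.

For the converse, fix a smooth nondecreasing function $\theta$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put
$$\phi(y)=\sum_{i\in S^\pm}(q_{t_i}-q_{t_{i-1}})\,\theta\Big(\frac{y-t_{i-1}}{n_i}\Big).$$
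Its restriction to $\mathbb Z$ belongs to $\mathcal Q(q_S)$. With $U_1,\dots,U_k$ independent and uniform on $[0,1]$,
$$(\partial^k\phi)_j=\mathbb E\,\phi^{(k)}(j+U_1+\dots+U_k).$$
Apply Jensen's inequality, sum over $j$ and integrate over $U_1$. This gives
$$\|\partial^k\phi\|_2^2\le\int(\phi^{(k)})^2\le C\gamma(q_S).\qquad∎$$

**Proof of Lemma 3.4.** Write $J=[j_1:j_2]$. Let $\mathcal W$ be the space of vectors that are supported in $[j_1+k:j_2]$ and vanish on $T$. The map $D'$ is injective and sends $\mathcal W$ into $\mathbb R^J$. So the orthogonal complement $\mathcal V_0$ of $D'\mathcal W$ in $\mathbb R^J$ has dimension at most $k+d\le2k$.

For $\nu=1,2,4,\dots$, cut $J$ into at most $\nu$ intervals of length at most $\lceil b/\nu\rceil$. Let $\mathcal V_\nu$ be spanned by $\mathcal V_0$ and the indicators of these pieces. Let $\xi^\nu$ be the projection of $\epsilon1_J$ on the orthogonal complement of $\mathcal V_\nu$ in $\mathbb R^J$. Then $\xi^\nu\in D'\mathcal W$, and $\xi^\nu=0$ when $\nu\ge b$.

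Let $\nu^*$ be the first $\nu$ with $\langle\xi^\nu\rangle_J\le\sqrt b$. Define $W\in\mathcal W$ by $D'W=\xi^{\nu^*}$.

*The expected error.* Let $\nu<b$, and let $\tilde\xi^\nu$ be $\epsilon1_J$ centred on each piece. Then $\tilde\xi^\nu-\xi^\nu$ has mean zero and is independent of $\xi^\nu$. By Jensen's inequality,
$$\mathbb E\langle\xi^\nu\rangle_J^8\le\mathbb E\langle\tilde\xi^\nu\rangle_J^8.$$
The quantity $\langle\tilde\xi^\nu\rangle_J$ is at most four times the largest absolute partial sum of $\epsilon$ within a piece. Doob's inequality therefore bounds the right side by $C\nu(b/\nu)^4$.

By Markov's inequality, $\mathbb P(\langle\xi^\nu\rangle_J>\sqrt b)\le C\nu^{-3}$. Applying this at $\nu/2$ shows that $\mathbb P(\nu^*=\nu)\le C\nu^{-3}$ for every $\nu$.

The variable $\|\epsilon1_J-\xi^\nu\|_2^2$ is chi-squared with at most $\nu+2k$ degrees of freedom. By the Cauchy–Schwarz inequality,
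$$\mathbb E\|\epsilon1_J-D'W\|_2^2\le C\sum_{\nu=1,2,4,\dots}(\nu+2k)\,\nu^{-3/2}\le C.$$

*The envelope.* For $0\le l\le k$, the sequence $\partial^lW$ is supported in $J$. Hence
$$\|\partial^{k-1}W\|_\infty\le\langle\partial^kW\rangle_J\le\sqrt b,\qquad\|\partial^{l-1}W\|_\infty\le b\|\partial^lW\|_\infty\quad(1\le l\le k).$$
So $\|\partial^dW\|_\infty\le b^{k-1/2-d}$.

Since $W$ vanishes on $T$, for $j\notin T$ the value $W_j$ equals $P(j)$ times the divided difference of $W$ at the nodes $T\cup\{j\}$. By Lemma 3.1, this divided difference is at most $\|\partial^dW\|_\infty$ in absolute value. ∎

## Appendix B: Proofs of the corollaries

**Proof of Corollary 1.3.** Here $L=n/(s+1)$. So $n/L=s+1$ and $\mu^2\gamma(q_S)\le\alpha^{1-2k}(s+1)$. The latter bound uses the spacing condition only for $i\in S^\pm$.

For every $k$ we have $\rho_S(x)\ge\max\{1,\operatorname{dist}(x,S)\}$. Separating the points at distance more than $L$ from $S$ gives
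$$\sum_{x=1}^n\frac1{\rho_S(x)}\le \frac nL+s(3+2\log L).$$
This proves the logarithmic upper bounds.

If $k\ge3$, a set that is not thin has at least two points. So $\rho_S\ge\alpha L/2$, and the sum is at most $2(s+1)/\alpha$.

If $k\le2$, then $\rho_S(x)=\max\{1,\operatorname{dist}(x,S)\}$. The sum is then at least $\sum_{i=1}^s\log(en_i)$, whatever the value of $\lambda$. ∎

**Proof of Corollary 1.4.** Let $t_l=\lceil n\zeta_l\rceil$. Form $f$ from $f^0$ by replacing the $l$th truncated power with
$$n^{1-k}1\{i\ge t_l\}\prod_{j=1}^{k-1}(i-t_l+j).$$
For large $n$, the knots of $f$ are $t_1,\dots,t_s$, and $\|f-f^0\|_\infty=O(1/n)$. Theorem 1.1(a) and Corollary 1.3 give the upper bounds. Lemma 4.1 gives the lower bound $c/n$.

Let $k\le2$, so that $\mathcal P$ consists of the polynomials of degree less than $k$. In the rest of this proof, constants depend on $F$. Let $x=t_1+d$ with $n^{3/4}\le d\le cn$, where $c$ is small.

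The window of radius $2d$ around $x$ lies in $[1:n]$ and contains only the first knot of $F$. Consider $k$th differences with step $\lfloor d/2\rfloor$ across this knot. At least $cd$ of them involve disjoint sets of points and have size at least $c(d/n)^{k-1}$ for $f^0$. They all vanish on $\mathcal P$.

The $\ell_1$-distance from $f^0$ to $\mathcal P$ on the window is therefore at least $cd(d/n)^{k-1}$. For large $n$ this exceeds $\sqrt{2d}$. Hence $h_{f^0}(x)\le2d$, and $\sum_x1/h_{f^0}(x)\ge c\log n$. Apply Theorem 1.2. ∎

**Proof of Corollary 1.5.** The vectors $Y^+$ and $Y^-$ are independent with law $\mathcal N_n(f^*,I)$, where $f^*=f^0/\sqrt2$. Fix $j$. For each $l$, let $Z_l$ be the component of $Y^--f^*$ in the direction $\hat f^l-\hat f^j$, or zero if this vector vanishes. Given $Y^+$, each $Z_l$ is standard normal or zero. We have
$$2(Y^--f^*)'(\hat f^l-\hat f^j)\le4Z_l^2+\tfrac12\|\hat f^l-f^*\|_2^2+\tfrac12\|\hat f^j-f^*\|_2^2.$$
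By the definition of $\hat\jmath$, it follows that
$$\tfrac12\|\hat f^{\hat\jmath}-f^*\|_2^2\le\tfrac32\|\hat f^j-f^*\|_2^2+j+\sum_{l}(4Z_l^2-l)_+.\tag{13}$$
The expectation of the last sum is bounded by a universal constant.

Given $\lambda$, take the smallest $j$ with $n2^{-j}\le L/2$. Then
$$j\le2^j\le1+4n/L,\qquad\sqrt2\mu_j\le\max\{1,\mu\}.$$
Also $h_{f^*}\ge h_{f^0}$.

The noiseless error $\beta$ for the pair $(f^*,\mu_j)$ is $2^{-1/2}$ times that for $(f^0,\sqrt2\mu_j)$. The residual norm of a penalized least squares fit is nondecreasing in the tuning parameter. So if $\mu\ge1$, this error is at most the value $\beta$ for $(f^0,\mu)$. If $\mu<1$, then by (3) it is at most $2^k\sqrt n=2^k\sqrt{n/L}$.

Applying Theorem 1.2 to both pairs, we get
$$\mathbb E\|\hat f^j-f^*\|_2^2+j+1\le C(\beta^2+V)\le C\,\mathbb E\|\hat f-f^0\|_2^2.$$
Insert this in (13) and take the infimum over $\lambda$. ∎
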